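\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\HH}{\mathbb R^2_+}
\newcommand{\rd}{\partial}
\newcommand{\bfone}{\mathbf 1}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\calX}{\mathcal X}
\newcommand{\calC}{\mathcal C}
\newcommand{\calI}{\mathcal I}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On selection of Sadovskii vortex patch:\\ The asymptotic shape of colliding vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In computations of the head-on collision of two vortex rings, the cross section approaches the Sadovskii vortex patch, apparently for a wide range of initial shapes. We prove that no other limit with a single core is possible. Consider any anti-parallel axisymmetric Euler flow without swirl, with bounded and compactly supported relative vorticity. If its leading vortex converges in energy, after rescaling, to a profile whose superlevel sets are Jordan domains, or to a monotone dipole, then the profile is a Sadovskii patch and the vorticity maximum grows like $t^{4/3+o(1)}$. The proof rests on a five-to-one law between radial and axial kinetic energy. We also show that, among compact vortices with a thin wake, steady or not, the energy maximizing Sadovskii patches alone attain the largest constant in the $t^{4/3}$ law. We do not prove that a given collision has an asymptotic profile.
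\end{abstract}

\tableofcontents

\section{Introduction}

We study the 3D incompressible Euler equations for axisymmetric velocities $u=u^re_r+u^ze_z$ without swirl:
\begin{equation}\label{eq_Euler}
\left\{\begin{aligned}
&\rd_t\omega+\rd_r(u^r\omega)+\rd_z(u^z\omega)=0,\qquad \omega=\rd_ru^z-\rd_zu^r,\\
&\rd_r(ru^r)+\rd_z(ru^z)=0,\qquad \omega|_{t=0}=\omega_0 .
\end{aligned}\right.
\end{equation}
Let $\Pi=\{(r,z):r>0,\ z>0\}$. By a \textit{collision} we mean the global solution of \eqref{eq_Euler} (see \cite{UY,Da}) for data such that $\omega_0/r$ is bounded, has bounded support, is odd in $z$, and is nonnegative and nonzero in $\Pi$. The data may be smooth or patches, and need not touch the plane $z=0$.

As the rings expand, their cross section looks like a planar flow in $\HH=\{x_2>0\}$. Let $\calX$ be the set of nonzero, nonnegative, bounded functions on $\HH$ with bounded support. For $\zeta\in\calX$, put
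$$\psi=(-\Delta)^{-1}_{\HH}\zeta,\qquad v=v[\zeta]=(\rd_2\psi,-\rd_1\psi),\qquad A[\zeta]=\int_{\HH}v_1^2\,dx,\qquad B[\zeta]=\int_{\HH}v_2^2\,dx,$$
with the Dirichlet condition on $x_2=0$. We call $\zeta$ a \textit{traveling wave} of speed $W$ if $\operatorname{div}(\zeta(v-We_1))=0$ in $\HH$, and we then write $\Psi=\psi-Wx_2$. A traveling wave is a \textit{Sadovskii patch} if it is a constant multiple of $\bfone_{\{\Psi>0\}}$ and the set $\{\Psi>0\}$ contains a half disc centered on the line $x_2=0$.

\begin{defn}\label{def_profile}
Fix $\theta\in(0,1)$. A \textup{radius} is a nondecreasing $C^1$ function $R(t)\ge1$ tending to infinity. A \textup{width} is a continuous function $a(t)>0$ with $a/R\to0$. Set $\Pi_t=\Pi\cap\{r\ge\theta R(t)\}$ and
\begin{equation}\label{eq_dist}
\dist(t;\zeta)^2:=\int_{\Pi_t}\Big|\,u(t,r,z)-\frac1{a\sqrt R}\,v[\zeta]\Big(\frac{r-R}{a},\frac za\Big)\Big|^2\,r\,drdz .
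\end{equation}
We say that $\zeta\in\calX$ is an \textup{asymptotic profile} of the collision if $\dist(t;\zeta)\to0$ as $t\to\infty$ for some $\theta$, $R$ and $a$.
\end{defn}

The factor $1/(a\sqrt R)$ only says that the vortex keeps a nonzero limiting energy. No rate is imposed on $R$ or $a$, and nothing is assumed about the flow in $r<\theta R$. Only the velocity is asked to converge, so $\zeta$ is a coarse-grained vorticity and fine filaments are allowed.

We say that $\zeta\in\calX$ has a \textit{single core} if, for a.e.\ $\lambda\in(0,\|\zeta\|_\infty)$, the set $\{\zeta>\lambda\}$ agrees up to a null set with a Jordan domain. A traveling wave is \textit{monotone} if $\zeta=f(\Psi)$ for a nondecreasing function $f$. Our main result is the following.

\begin{thm}\label{thm_main}
Let $\zeta\in\calX$ be an asymptotic profile of a collision.
\begin{enumerate}[label=\textup{(\roman*)}]
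\item \textup{(Traveling wave)} $\zeta$ is a traveling wave of some speed $W>0$, and $A[\zeta]\ge5B[\zeta]$.
\item \textup{(Selection)} If $\zeta$ has a single core, or is monotone, then it is a Sadovskii patch.
\item \textup{(Rates)} In that case, as $t\to\infty$,
$$R(t)=t^{4/3+o(1)},\qquad a(t)=t^{-1+o(1)},\qquad \|\omega(t)\|_{L^\infty}=t^{4/3+o(1)}.$$
If in addition $aR^{3/4}$ has a finite limit $\alpha$, then $\alpha>0$ and $R(t)\sim(3Wt/4\alpha)^{4/3}$.
\end{enumerate}
\end{thm}

Thus the limit has uniform vorticity and touches the plane of symmetry, even if the initial rings have neither property. The theorem classifies limits. It does not assert that a limit exists, and it does not exclude profiles with a hole or with several cores.

Subsection \ref{sub_sig} places the result in its context. Subsection \ref{sub_tech} states the two theorems behind it, together with a second selection principle. The ideas of the proofs, some comments on the hypotheses, and open problems follow in Subsections \ref{sub_ideas}--\ref{sub_open}.

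\subsection{Significance of the selection problem}\label{sub_sig}\

\medskip\noindent\textbf{Sadovskii patch among planar dipoles}.
Sadovskii \cite{Sa} computed the touching pair in 1971. Its existence was proved by Choi--Jeong--Sim \cite{CJS} through energy maximization, and by Huang--Tong \cite{HT} through a fixed point argument. For its stability, nondegeneracy and convexity, see \cite{ACJSW,DMW,QSW}. In the plane it is one of very many stable dipoles. Others are the Lamb--Chaplygin dipole \cite{AC}, the family in \cite{ACJSW}, and the energy maximizers in rearrangement classes \cite{Bu,BNL}. All of these are monotone.

\medskip\noindent\textbf{Sadovskii patch in ring collisions}.
Three-dimensional computations nevertheless single out this one dipole. Shariff--Leonard--Ferziger \cite{SLF} saw it emerge from two Hill's vortices. Childress \cite{Ch} predicted the maximal growth rate $t^{4/3}$, and Childress--Gilbert--Valiant \cite{CGV} proposed that it is realized by a Sadovskii dipole which keeps shedding fluid into a wake. The authors of \cite{CJS} point out that the limit seems insensitive to the initial ring.

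\medskip\noindent\textbf{Rigorous results}.
Lim--Jeong \cite{LJ} proved the upper bound $t^{4/3}$. Lower bounds for general anti-parallel data are in \cite{CJ,GMT,EY,CFQ}; the best of them are linear in time. Recently del Pino--Juneman--Musso--Wei \cite{DJMW} constructed, by gluing, particular patch data for which the core converges to a Sadovskii patch and the rate is $t^{4/3}$. That work shows that the Sadovskii patch can appear. Theorem \ref{thm_main} addresses the converse, for all data, and shows that the other stable dipoles cannot. We know of no earlier result in this direction.

\subsection{Technical statements}\label{sub_tech}
Given a collision, a number $\theta$ and a radius $R$, write $d\mathfrak m=r\,drdz$ and
$$A(t)=\int_{\Pi_t}(u^r)^2\dm,\qquad B(t)=\int_{\Pi_t}(u^z)^2\dm,\qquad
\beta(t)=\int_{\Pi_t}\min\Big\{1,\frac{|(r-R,z)|}{R}\Big\}|u|^2\dm .$$
We say that the collision has a \textit{front} at $R$ if $\beta(t)\to0$ and $A(t)+B(t)\to2e$ for some $e>0$. In words, the energy in $\Pi_t$ concentrates within distance $o(R)$ of the circle of radius $R$. No profile is involved.

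\begin{thm}[Five-to-one law]\label{thm_five}
For every collision and every radius $R$, there is a constant $C$ such that
\begin{equation}\label{eq_five}
\int_0^TR^{-3/4}\,(5B-A)\,dt\ \le\ C+C\int_0^TR^{-3/4}\beta\,dt\qquad\text{for all }T>0 .
\end{equation}
If the collision has a front at $R$, then $\kappa:=\limsup_{t\to\infty}A(t)/B(t)$ lies in $[5,\infty]$, and
\begin{equation}\label{eq_exponent}
t^{\frac{\kappa-1}{\kappa-2}-o(1)}\ \le\ R(t)\ \le\ Ct^{4/3}\qquad\text{as }t\to\infty,
\end{equation}
where $\frac{\kappa-1}{\kappa-2}$ is read as $1$ when $\kappa=\infty$.
\end{thm}

Planar dipoles obey the opposite inequality.

\begin{thm}\label{thm_planar}
Let $\zeta\in\calX$ be a traveling wave which has a single core or is monotone. Then $A[\zeta]\le5B[\zeta]$, with equality if and only if $\zeta$ is a Sadovskii patch.
\end{thm}

The exclusion of the other dipoles is robust: a collision cannot even stay near one of them.

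\begin{cor}\label{cor_transient}
Let $\zeta$ be as in Theorem \ref{thm_planar}, and suppose that it is not a Sadovskii patch. There is $\delta=\delta(\zeta,\theta)>0$ such that $\limsup_{t\to\infty}\dist(t;\zeta)\ge\delta$ for every collision, every radius and every width.
\end{cor}

Our last result assumes nothing about the shape or the steadiness of the vortex. It assumes instead that the wake is thin. Put $E[\zeta]=\frac12(A[\zeta]+B[\zeta])$ and $I[\zeta]=\int x_2\zeta\,dx$. By \cite[Lemma 3.10 and Theorem 5.1]{CJS} and scaling (see also \cite{ACJSW}), there is a constant $\calI\in(0,\infty)$ such that
\begin{equation}\label{eq_sharp}
E[\zeta]\le\calI\,\Lambda^{2/3}I[\zeta]^{4/3}\qquad\text{whenever }\zeta\in\calX,\quad\zeta\le\Lambda .
\end{equation}
Equality is attained, and only by Sadovskii patches of strength $\Lambda$. Let $S(\Lambda,e)$ be the set of these extremal patches with energy $e$. Let $\calC(\Lambda,L)$ be the set of $\zeta\in\calX$ with $\zeta\le\Lambda$ which vanish for $|x|>L$.

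\begin{thm}[The fastest collision]\label{thm_fast}
Consider a collision with $\Lambda=\|\omega_0/r\|_{L^\infty}$, a radius $R$, and the width $a=R^{-3/4}$. Suppose that for some $L,e>0$ there are $\zeta_t\in\calC(\Lambda,L)$ with $\dist(t;\zeta_t)\to0$ and $E[\zeta_t]\to e$, and that
\begin{equation}\label{eq_wake}
\int_{\Pi_t\cap\{|(r-R,z)|>La\}}r^{1/2}z\,\omega\,drdz=o(R^{-3/4}).
\end{equation}
Then
$$\liminf_{t\to\infty}\frac{R(t)}{t^{4/3}}\ \le\ C_*:=\calI\,\Lambda^{2/3}e^{1/3}.$$
Equality holds if and only if the $L^1$ distance from $\zeta_t$ to $S(\Lambda,e)$ tends to $0$. In that case $R(t)\sim C_*t^{4/3}$.
\end{thm}

The vortex itself contributes a quantity of order $R^{-3/4}$ to the moment in \eqref{eq_wake}. So \eqref{eq_wake} says that the rest of $\Pi_t$ contributes less.

\subsection{Key ideas}\label{sub_ideas}\

\medskip\noindent\textbf{A moment which the wake cannot spoil}.
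Near the plane of symmetry one has, up to small errors,
$$\frac d{dt}\int r^kz\,\omega\,drdz\ \approx\ \int r^{k-2}\big[(k-1)(u^r)^2-k(u^z)^2\big]\dm .$$
For $k=5/4$ the right side is $\frac14R^{-3/4}(A-5B)$. The moment is nonnegative, and $\int^\infty R^{-3/4}dt=\infty$ because $R\lesssim t^{4/3}$. Hence $A-5B$ cannot stay negative. The main obstacle in this problem is that the vortex loses fluid in a way we cannot track. Here it does no harm, since fluid left behind a moving cutoff only lowers the moment.

\medskip\noindent\textbf{Every level has a flux constant}.
For a traveling wave with a single core, $\Psi$ takes a constant value $\gamma_\lambda\ge0$ on the boundary of each set $\{\zeta>\lambda\}$, and
$$5B[\zeta]-A[\zeta]=2\int_0^{\|\zeta\|_\infty}\gamma_\lambda\,|\{\zeta>\lambda\}|\,d\lambda .$$
The same number $5$ appears. The dynamics therefore forces all the flux constants to vanish at once. Then all superlevel sets coincide and touch the axis. This is a conclusion of Prandtl--Batchelor type, reached without viscosity.

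\medskip\noindent\textbf{The rate}.
For $k=1/2$ the right side is $-\frac12R^{-3/2}(A+B)$, whatever the shape. Comparing the two moments gives a differential inequality for $R$ alone.

\subsection{Further technical discussions}\label{sub_disc}\

\medskip\noindent\textbf{What is borrowed}.
Moments of the vorticity are the standard tool for anti-parallel flows \cite{CJ,GMT,EY,CFQ}, and we claim no novelty for differentiating a weighted moment. The balance between energy and scale behind the exponent $4/3$ comes from \cite{Ch,CGV}. In \cite{DJMW} the relation $aR^{3/4}\to\mathrm{const}$ is obtained from the height moment of the constructed solution. The planar formula above is a layer-cake form of the Poho\v zaev identity in \cite{Bu,CJS}. The bound $v_1>2W$ in Lemma \ref{lem_planar} was proved in \cite{CJS} for Steiner symmetric patches. What is new is the critical localized moment, and the fact that its sign is opposite to the planar one.

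\medskip\noindent\textbf{On the hypotheses}.
The convergence theorem of \cite{DJMW} is stated in $L^1$, for the part of the patch near the core. We expect those solutions to satisfy Definition \ref{def_profile}, but we have not checked the energy of their wake in all of $\Pi_t$. Inequality \eqref{eq_five} and Corollary \ref{cor_transient} hold for every collision.

\medskip\noindent\textbf{Examples}.
For $\zeta=\Psi_+^p$ the identities of Lemma \ref{lem_planar} give $A/B=(p+5)/(p+1)$. The Lamb--Chaplygin dipole has $A/B=3$. A patch with flux constant $\gamma>0$ and circulation $\Gamma$ has $5B-A=2\gamma\Gamma$. None of these can be an asymptotic profile when $p>0$ or $\gamma>0$.

\subsection{Open problems}\label{sub_open}

\begin{quest}
Which collisions have an asymptotic profile? Can a profile have a hole?
\end{quest}

\begin{quest}
Does the bound in Theorem \ref{thm_fast} hold without \eqref{eq_wake}?
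\end{quest}

Our argument cannot rule out an unsteady vortex which moves faster than the Sadovskii patch and leaves its excess impulse in the wake.

\subsection{Outline of the paper}
Section \ref{sec_prelim} collects notation and basic identities. Theorem \ref{thm_five} is proved in Section \ref{sec_five} and Theorem \ref{thm_planar} in Section \ref{sec_planar}. Section \ref{sec_select} contains the proofs of Theorem \ref{thm_main} and Corollary \ref{cor_transient}. Theorem \ref{thm_fast} is proved in Section \ref{sec_fast}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notations}
\begin{itemize}[leftmargin=1.5em]
\item For a collision, $\omega/r$ is transported by the flow, so $0\le\omega\le\Lambda r$ in $\Pi$, where $\Lambda=\|\omega_0/r\|_{L^\infty}$. The energy $\int_\Pi|u|^2\dm$ is conserved. The velocity lies in $W^{1,p}_{loc}$ for all $p<\infty$, satisfies $u^z=0$ on $z=0$, and is $O(|(r,z)|^{-3})$ at infinity, locally uniformly in time.
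\item For $\zeta\in\calX$, put $\Gamma=\int\zeta\,dx$. The odd extension of $\psi$ lies in $W^{2,p}_{loc}(\bbR^2)$ for all $p<\infty$, and $v$ is log-Lipschitz. Also $\psi=O(|x|^{-1})$ and $|v|\le C(1+|x|)^{-2}$, with $C$ uniform on each class $\calC(\Lambda,L)$.
\item The symbol $o(1)$ refers to $t\to\infty$. Constants may depend on the collision and on $\theta$, unless we say otherwise.
\end{itemize}

\subsection{Some technical estimates}

\begin{lem}\label{lem_identity}
Let $\varphi(t,r,z)$ be $C^1$ in $t$ and smooth in $(r,z)\in\overline\Pi$. Suppose that it vanishes on $z=0$ and near $r=0$, and that its first and second derivatives in $(r,z)$ grow at most quadratically. Then
\begin{equation}\label{eq_identity}
\frac d{dt}\int_\Pi\varphi\,\omega\,drdz=\int_\Pi\varphi_t\,\omega\,drdz+\int_\Pi\Big[\varphi_{rz}\big((u^r)^2-(u^z)^2\big)-\frac{\varphi_z}r(u^r)^2+\Big(\varphi_{zz}-\varphi_{rr}+\frac{\varphi_r}r\Big)u^ru^z\Big]drdz .
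\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq_Euler}, the left side equals $\int(\varphi_t+u^r\varphi_r+u^z\varphi_z)\,\omega\,drdz$. Incompressibility gives
\begin{align*}
u^r\omega&=\rd_r(u^ru^z)+\tfrac12\rd_z\big((u^z)^2-(u^r)^2\big)+u^ru^z/r,\\
u^z\omega&=\tfrac12\rd_r\big((u^z)^2-(u^r)^2\big)-\rd_z(u^ru^z)-(u^r)^2/r .
\end{align*}
Integrate by parts. There is no boundary term on $z=0$, since $\varphi_r=u^z=0$ there. There is none at infinity, by the decay of $u$.
\end{proof}

The same computation in $\HH$ gives $\int\zeta\,v\cdot\nabla\phi\,dx=\int[\phi_{12}(v_1^2-v_2^2)+(\phi_{22}-\phi_{11})v_1v_2]\,dx$ for $\phi\in C_c^\infty(\HH)$.

The next lemma is due to Lim--Jeong \cite{LJ}. We include a short proof of the form we need.

\begin{lem}\label{lem_upper}
The support of $\omega(t)$ lies in $\{r\le C(1+t)^{4/3}\}$. In particular $\|\omega(t)\|_{L^\infty}\le C(1+t)^{4/3}$.
\end{lem}

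\begin{proof}
Let $\bar R(t)$ be the larger of $2$ and the supremum of $r$ over the supports up to time $t$. Take a point of $\bbR^3$ with $\bar R/2\le r\le\bar R$, and let $\mathcal B$ be the ball of radius $\ell=\frac12\bar R^{-3/4}$ about it. In $\mathcal B$, the velocity is the sum of the Biot--Savart field of the vorticity in $\mathcal B$ and a harmonic field. So at the center
$$|u|\le C\ell\,\|\omega\|_{L^\infty}+C\ell^{-3/2}\|u\|_{L^2(\mathcal B)}.$$
Axial symmetry and conservation of energy give $\|u\|_{L^2(\mathcal B)}^2\le C\ell/\bar R$. Hence $|u|\le C(\ell\bar R+\ell^{-1}\bar R^{-1/2})\le C\bar R^{1/4}$. Thus $\bar R'\le C\bar R^{1/4}$, and we integrate.
\end{proof}

\begin{lem}\label{lem_planar}
For $\zeta\in\calX$, with $A=A[\zeta]$ and $B=B[\zeta]$, we have
\begin{gather}
\int\zeta\psi=A+B,\qquad\int\zeta\,x_2\rd_2\psi=-\int\zeta\,x_1\rd_1\psi=\frac{A-B}2,\qquad\int\zeta v_2=0,\label{eq_pl1}\\
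\Gamma=\int_\bbR v_1(x_1,0)\,dx_1,\qquad\int\zeta v_1=\frac12\int_\bbR v_1(x_1,0)^2\,dx_1 .\label{eq_pl2}
\end{gather}
If $\zeta$ is a traveling wave of speed $W$, then $W>0$, and
\begin{equation}\label{eq_pl3}
WI[\zeta]=A-B,\qquad\max_{x_1}v_1(x_1,0)>2W .
\end{equation}
\end{lem}

\begin{proof}
For \eqref{eq_pl1} and \eqref{eq_pl2}, multiply $\zeta=-\Delta\psi$ by $\psi$, $x_2\rd_2\psi$, $x_1\rd_1\psi$, $\rd_1\psi$, $1$ and $\rd_2\psi$ in turn, and integrate by parts.

Now let $\zeta$ be a traveling wave. Since $\zeta$ is bounded and $v_2\to0$ uniformly as $x_2\to0$, a cutoff argument shows that $\int\zeta(v-We_1)\cdot\nabla\phi=0$ for every $\phi\in C^\infty(\overline{\HH})$. The choice $\phi=x_1x_2$ gives $WI=A-B$. The choice $\phi=x_1$ gives $W\Gamma=\int\zeta v_1$. By \eqref{eq_pl2}, this means that $W>0$ and
$$\int_\bbR v_1(x_1,0)\,\big(v_1(x_1,0)-2W\big)\,dx_1=0 .$$
The function $v_1(\cdot,0)$ is positive and tends to $0$ at infinity. So it exceeds $2W$ somewhere.
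\end{proof}

\begin{lem}\label{lem_compare}
Let $R$ be a radius and $a$ a width. If $\zeta_t$ stays in a fixed class $\calC(\Lambda',L)$ and $d(t):=\dist(t;\zeta_t)\le1$, then
$$|A(t)-A[\zeta_t]|+|B(t)-B[\zeta_t]|+\beta(t)\le C\,d(t)+o(1),$$
where $C$ depends only on $\Lambda'$ and $L$.
\end{lem}

\begin{proof}
In the variables $x=((r-R)/a,z/a)$ we have $d\mathfrak m=a^2R(1+ax_1/R)\,dx$, and $\Pi_t$ becomes $\{x_1\ge-(1-\theta)R/a\}$. The integrals $\int(1+|x|)|v[\zeta_t]|^2dx$ are uniformly bounded. Hence, if $u$ is replaced by the comparison field in \eqref{eq_dist}, the left side is $O(a/R)$. The replacement changes each term by at most $Cd(t)$.
\end{proof}

In particular, a collision with an asymptotic profile $\zeta$ has a front at $R$, with $A(t)\to A[\zeta]$ and $B(t)\to B[\zeta]$. Note that $B[\zeta]>0$, because $\psi$ is nonzero and decays at infinity.

\section{The five-to-one law}\label{sec_five}

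\subsection{Localized moments}
Put $\sigma=(1-\theta)/2$. Choose a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,\theta]$ and $\chi=1$ on $[1-\sigma,\infty)$. Choose a smooth nondecreasing function $h$ with $h(s)\le s$, with $h(s)=s$ on $[0,1]$, and constant on $[2,\infty)$. For $k\in[\frac12,2]$ define
$$\varphi_k(t,r,z)=\chi\Big(\frac r{R(t)}\Big)\,r^{k+1}h\Big(\frac zr\Big),\qquad V_k(t)=\int_\Pi\varphi_k\,\omega\,drdz .$$
Since $\omega\ge0$ in $\Pi$ and $R'\ge0$, we have
\begin{equation}\label{eq_signs}
V_k\ge0,\qquad\int_\Pi\rd_t\varphi_k\,\omega\,drdz\le0,\qquad V_{1/2}\le(\theta R)^{\frac12-k}V_k .
\end{equation}

\begin{lem}\label{lem_virial}
There is a constant $C_0$, depending only on $\theta$, such that for $k\in[\frac12,2]$
$$\Big|\,V_k'-\int_\Pi\rd_t\varphi_k\,\omega\,drdz-R^{k-2}\big[(k-1)A-kB\big]\,\Big|\le C_0R^{k-2}\beta .$$
In particular,
\begin{equation}\label{eq_virial}
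V_k'\le R^{k-2}\big[(k-1)A-kB+C_0\beta\big].
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem_identity}, and let $Q$ be the density of the last integral in \eqref{eq_identity} with respect to $d\mathfrak m$. It vanishes outside $\Pi_t$. In $\Pi_t$ we have $|\nabla^2\varphi_k|+|\nabla\varphi_k|/r\le Cr^{k-1}$. Since $k\le2$, it follows that $|Q|\le CR^{k-2}|u|^2$.

On the half disc $|(r-R,z)|\le\sigma R$ we have $\varphi_k=r^kz$, and therefore
$$Q=r^{k-2}\Big[(k-1)(u^r)^2-k(u^z)^2+k(2-k)\frac zr\,u^ru^z\Big].$$
Combining the two regions, we obtain in all of $\Pi_t$
$$\Big|Q-R^{k-2}\big[(k-1)(u^r)^2-k(u^z)^2\big]\Big|\le CR^{k-2}\min\Big\{1,\frac{|(r-R,z)|}R\Big\}|u|^2 .$$
Integrate this, and use \eqref{eq_signs} for the last assertion.
\end{proof}

\begin{lem}\label{lem_y}
Suppose that $\frac12(A+B)-C_0\beta\ge c_0>0$ for all large $t$. Then, for all large $t$,
$$y(t):=\int_t^\infty R^{-3/2}\,dt'\le\frac{V_{1/2}(t)}{c_0},\qquad R(t)\le Ct^{4/3},\qquad y(t)\ge\frac ct\quad\text{for some }c>0 .$$
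In particular $\int_0^\infty R^{-3/4}dt=\infty$.
\end{lem}

\begin{proof}
By \eqref{eq_virial}, $V_{1/2}'\le-c_0R^{-3/2}$ for large $t$. Since $V_{1/2}\ge0$, the first bound follows. It shows that $V_{1/2}(t)>0$, so the support of $\omega(t)$ meets $\{r>\theta R(t)\}$. Lemma \ref{lem_upper} gives the second bound, and the rest follows from it.
\end{proof}

\subsection{Proof of Theorem \ref{thm_five}}
For $k=5/4$, inequality \eqref{eq_virial} reads
\begin{equation}\label{eq_54}
V_{5/4}'\le R^{-3/4}\Big[\tfrac14(A-5B)+C_0\beta\Big].
\end{equation}
Integration, together with $V_{5/4}(T)\ge0$, gives \eqref{eq_five}.

Assume now that there is a front. Then Lemma \ref{lem_y} applies and gives the upper bound in \eqref{eq_exponent}. If $\kappa<5$, then $5B-A$ is eventually bounded below by a positive constant, while $\beta\to0$. This contradicts \eqref{eq_five}, because $\int^\infty R^{-3/4}dt=\infty$. Hence $\kappa\ge5$.

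Put $k=\kappa/(\kappa-1)\in[1,\frac54]$, with $k=1$ if $\kappa=\infty$, and let $\tau(t)=\int_0^tR^{k-2}dt'$. By the definition of $\kappa$ we have $(k-1)A-kB\le o(1)$. So \eqref{eq_virial} gives
\begin{equation}\label{eq_Vk}
V_k(t)\le C+o(\tau(t)).
\end{equation}

\medskip\noindent\textit{(Claim)} $\tau(t)\le t^{o(1)}$.

\medskip
This is clear if $\tau$ is bounded. Otherwise $V_k=o(\tau)$, and Lemma \ref{lem_y} and \eqref{eq_signs} give $y\le o(\tau)R^{\frac12-k}$. Fix $N>0$. For large $t$ we get
$$-\frac{y'}y=\frac{R^{-3/2}}y\ge N\frac{R^{k-2}}\tau=N\frac{\tau'}\tau .$$
Therefore $y\le C_N\tau^{-N}$. Since $y\ge c/t$, we conclude that $\tau\le C_N't^{1/N}$. As $N$ is arbitrary, the claim follows.

\medskip
Because $R$ is nondecreasing, $tR(t)^{k-2}\le\tau(t)\le t^{o(1)}$. This is the lower bound in \eqref{eq_exponent}, since $\frac1{2-k}=\frac{\kappa-1}{\kappa-2}$. \qed

\begin{rmk}\label{rmk_V}
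When $\kappa=5$, the claim and \eqref{eq_Vk} also give $V_{5/4}(t)\le t^{o(1)}$.
\end{rmk}

\section{Traveling waves with a single core}\label{sec_planar}

In this section $\zeta\in\calX$ is a traveling wave of speed $W$ which has a single core or is monotone. Put $\lambda_*=\|\zeta\|_\infty$.

\subsection{Flux constants of the levels}

\begin{lem}\label{lem_levels}
For a.e.\ $\lambda\in(0,\lambda_*)$ there are a bounded open set $D_\lambda\subset\HH$ and a number $\gamma_\lambda\ge0$ such that $\{\zeta>\lambda\}=D_\lambda$ up to a null set, and $\Psi=\gamma_\lambda$ on $\rd D_\lambda$.
\end{lem}

\begin{proof}
Suppose first that $\zeta=f(\Psi)$ is monotone. Let $\gamma_\lambda=\inf\{s:f(s)>\lambda\}$ and $D_\lambda=\{\Psi>\gamma_\lambda\}$. On a level set of $\Psi$ we have $\zeta=-\Delta\Psi=0$ a.e. Hence $\{\zeta>\lambda\}=D_\lambda$ up to a null set, and $D_\lambda$ is bounded. If $\gamma_\lambda<0$, then $D_\lambda$ would contain a whole strip along $x_2=0$, since $\psi\ge0$. So $\gamma_\lambda\ge0$. As $\Psi=0$ on $x_2=0$, we have $\Psi=\gamma_\lambda$ on all of $\rd D_\lambda$.

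Suppose next that $\zeta$ has a single core. We consider only those $\lambda$ for which the Jordan domain $D_\lambda$ exists.

\medskip\noindent\textit{(Claim 1)} $\Psi$ is constant on $\rd D_\lambda$.

\medskip
Extend $\zeta$ and $\Psi$ oddly to $\bbR^2$. The field $v-We_1=(\rd_2\Psi,-\rd_1\Psi)$ is bounded, log-Lipschitz, divergence free and in $W^{1,p}_{loc}$. Its flow consists of area preserving homeomorphisms which preserve $\HH$. The function $\zeta$ is a bounded stationary solution of the associated transport equation. By uniqueness for that equation \cite{DL}, it is invariant under the flow almost everywhere. So each flow map sends $D_\lambda$ to an open set which differs from $D_\lambda$ by a null set, and which therefore has the same closure. A Jordan domain is the interior of its closure. Hence $\rd D_\lambda$ is invariant.

A nonconstant trajectory in $\rd D_\lambda$ is a relatively open subset of this Jordan curve. So there are at most countably many of them, and $\Psi$ is constant on each. All other points of $\rd D_\lambda$ are critical points of $\Psi$. For a function in $W^{2,p}_{loc}(\bbR^2)$ with $p>2$, the critical values form a null set \cite{DP}. Thus $\Psi(\rd D_\lambda)$ is a connected null set, that is, a single number $\gamma_\lambda$.

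\medskip\noindent\textit{(Claim 2)} $\gamma_\lambda$ is nondecreasing in $\lambda$, and $\gamma_\lambda\ge0$.

\medskip
In $D_\lambda$ we have $-\Delta\Psi>\lambda$ a.e., so
\begin{equation}\label{eq_super}
\Psi>\gamma_\lambda\quad\text{in }D_\lambda .
\end{equation}
If $\lambda<\lambda'$, then $D_{\lambda'}$ lies in the interior of $\overline{D_\lambda}$, which is $D_\lambda$. Hence $\gamma_{\lambda'}\ge\gamma_\lambda$.

Suppose that one of these numbers is negative. Then $\gamma_\lambda<0$ for all small $\lambda$, so $\overline{D_\lambda}$ does not meet the line $x_2=0$. Let $\psi_\lambda$ be the stream function of $\zeta\bfone_{\HH\setminus D_\lambda}$. This vorticity is at most $\lambda$ and is supported in a fixed bounded set. Hence $0\le\psi_\lambda\le C\lambda x_2$.

The function $\Psi-\psi_\lambda$ is harmonic in $\HH\setminus\overline{D_\lambda}$ and nonpositive on the boundary. Its upper limit at infinity is nonpositive too, since $W>0$. By the maximum principle, $\Psi\le C\lambda x_2$ in that region. Therefore $v_1-W\le C\lambda$ on $x_2=0$. Letting $\lambda\to0$ contradicts \eqref{eq_pl3}.
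\end{proof}

\subsection{Proof of Theorem \ref{thm_planar}}
Write $A=A[\zeta]$ and $B=B[\zeta]$. The function $(\Psi-\gamma_\lambda)\bfone_{D_\lambda}$ is Lipschitz with compact support, and its gradient is $\bfone_{D_\lambda}\nabla\Psi$ a.e. Integration by parts in $x_1$ gives
$$\int_{D_\lambda}(\Psi+x_1\rd_1\Psi)\,dx=\gamma_\lambda|D_\lambda| .$$
Integrate this in $\lambda$. By \eqref{eq_pl1} and \eqref{eq_pl3} we have $\int\zeta\Psi=(A+B)-(A-B)=2B$ and $\int\zeta x_1\rd_1\Psi=\frac12(B-A)$. We obtain
\begin{equation}\label{eq_defect}
5B-A=2\int_0^{\lambda_*}\gamma_\lambda|D_\lambda|\,d\lambda\ \ge\ 0 .
\end{equation}
A Sadovskii patch is monotone with $\gamma_\lambda=0$ for all $\lambda$, so it gives equality.

Conversely, suppose that equality holds. Then $\gamma_\lambda=0$ for a.e.\ $\lambda$. In the monotone case this says that $D_\lambda=\{\Psi>0\}$ for a.e.\ $\lambda$, so $\zeta=\lambda_*\bfone_{\{\Psi>0\}}$.

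In the single core case, take two such levels $\lambda<\lambda'$. By \eqref{eq_super}, the curve $\rd D_{\lambda'}\subset\{\Psi=0\}$ does not meet $D_\lambda$. Since $D_\lambda$ is connected and contains $D_{\lambda'}$, the two domains coincide. So $\zeta=\lambda_*\bfone_D$ for one domain $D$, in which $\Psi>0$. Outside $\overline D$ the function $\Psi$ is harmonic with zero boundary values, and it is nonpositive by the maximum principle. Thus again $\zeta=\lambda_*\bfone_{\{\Psi>0\}}$.

Finally, by \eqref{eq_pl3} we have $\rd_2\Psi>0$ near some point of the line $x_2=0$. As $\Psi$ vanishes on that line, it is positive in a half disc centered at the point. So $\zeta$ is a Sadovskii patch. \qed

\section{Selection of the profile}\label{sec_select}

\subsection{Every asymptotic profile is a traveling wave}

\begin{lem}\label{lem_wave}
An asymptotic profile $\zeta$ is a traveling wave of some speed $W$. Moreover, there is $s_0>0$ such that, with $\Delta(t)=s_0a(t)^2\sqrt{R(t)}$,
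\begin{equation}\label{eq_step}
R(t+\Delta(t))-R(t)=(Ws_0+o(1))\,a(t).
\end{equation}
\end{lem}

\begin{proof}
Let $t_n\to\infty$, and put $R_n=R(t_n)$ and $a_n=a(t_n)$. For $s\ge0$ write $t=t_n+a_n^2\sqrt{R_n}\,s$, and set
$$w_n(s,x)=a_n\sqrt{R_n}\,u(t,R_n+a_nx_1,a_nx_2),\qquad\omega_n=\operatorname{curl}w_n,\qquad c_n(s)=\frac{R(t)-R_n}{a_n},\qquad\mu_n(s)=\frac{a(t)}{a_n}.$$
On each bounded set, $w_n(s)$ is bounded in $L^2$ for large $n$, uniformly in $s$, by conservation of energy. For $\phi\in C_c^\infty(\HH)$, Lemma \ref{lem_identity} gives
\begin{equation}\label{eq_rescaled}
\frac d{ds}\int\phi\,\omega_n\,dx=\int\big[\phi_{12}(w_{n,1}^2-w_{n,2}^2)+(\phi_{22}-\phi_{11})w_{n,1}w_{n,2}\big]dx+O(a_n/R_n).
\end{equation}
In particular $s\mapsto\int\phi\,\omega_n(s)\,dx$ is Lipschitz for large $n$, with a constant depending only on $\phi$ and the energy.

Let $\zeta^{c,\mu}(x)=\mu^{-2}\zeta((x-ce_1)/\mu)$ and $K=[-1,1]\times[\frac12,2]$. The path $(c_n,\mu_n)$ is continuous and starts at $(0,1)$. As long as it stays in $K$, Definition \ref{def_profile} gives
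\begin{equation}\label{eq_close}
w_n(s)-v[\zeta^{c_n(s),\mu_n(s)}]\to0\quad\text{in }L^2_{loc},\quad\text{uniformly in }s .
\end{equation}

The map $(c,\mu)\mapsto\zeta^{c,\mu}$ is continuous into distributions. It is injective, since the impulse determines $\mu$ and the horizontal center then determines $c$. By compactness there are test functions $\phi_1,\dots,\phi_m$ and $\eta>0$ such that $\max_j|\int\phi_j(\zeta^{c,\mu}-\zeta)|\ge\eta$ on $\rd K$. The Lipschitz bound and \eqref{eq_close} now give $s_0>0$, independent of the sequence, such that $(c_n,\mu_n)$ stays in $K$ on $[0,s_0]$ for large $n$.

Apply the Arzel\`a--Ascoli theorem to a countable dense family of test functions. Since the map above is a homeomorphism from $K$ onto its image, a subsequence of $(c_n,\mu_n)$ converges uniformly on $[0,s_0]$ to a continuous path $(c,\mu)$.

By \eqref{eq_close} we may pass to the limit in \eqref{eq_rescaled}. Thus $\zeta^{c(s),\mu(s)}$ is a bounded, compactly supported weak solution of the planar Euler equations. As in Lemma \ref{lem_planar}, we may test the equation with $x_2$ and with $x_1$. The first test and \eqref{eq_pl1} show that the impulse $\mu(s)I[\zeta]$ is constant, so $\mu\equiv1$. The second gives $c(s)=Ws$, where $W=\Gamma^{-1}\int\zeta v_1\,dx$.

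Hence $\zeta$ is a traveling wave of speed $W$. The limit $Ws_0$ of $c_n(s_0)$ does not depend on the sequence, and this is \eqref{eq_step}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
By Lemmas \ref{lem_wave} and \ref{lem_planar}, $\zeta$ is a traveling wave with $W>0$. By Lemma \ref{lem_compare}, the collision has a front at $R$ with $\kappa=A[\zeta]/B[\zeta]$. Theorem \ref{thm_five} gives $\kappa\ge5$, which proves (i).

Under the hypothesis of (ii), Theorem \ref{thm_planar} gives $\kappa\le5$. So $\kappa=5$, and the equality case of that theorem proves (ii).

We turn to (iii). With $\kappa=5$, \eqref{eq_exponent} gives $R=t^{4/3+o(1)}$. The rescaled vorticity
\begin{equation}\label{eq_tilde}
\tilde\omega_t(x)=a^2\sqrt R\;\omega(t,R+ax_1,ax_2)
\end{equation}
is nonnegative and converges to $\zeta$ in distributions. Choose $0\le\phi\in C_c^\infty(\HH)$ with $\int\phi\zeta>0$. Then $\int\phi\,\tilde\omega_t\ge c>0$ for large $t$. Since $x_2$ is bounded below on the support of $\phi$, and $\omega\le2\Lambda R$ at the corresponding points, we get
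$$\|\omega(t)\|_{L^\infty}\ge\frac c{a^2\sqrt R},\qquad a^2R^{3/2}\ge c,\qquad V_{5/4}(t)\ge c\,R^{5/4}\frac a{\sqrt R}=c\,aR^{3/4}.$$
By Remark \ref{rmk_V}, it follows that $c\le aR^{3/4}\le t^{o(1)}$. Hence $a=t^{-1+o(1)}$ and $\|\omega(t)\|_{L^\infty}\ge Rt^{-o(1)}$. Lemma \ref{lem_upper} gives the matching upper bound.

Suppose finally that $aR^{3/4}\to\alpha$. Then $\alpha>0$ by the bound just proved, and $\Delta(t)\to0$. From \eqref{eq_step},
$$R(t+\Delta(t))^{3/4}-R(t)^{3/4}=\Big(\frac{3W}{4\alpha}+o(1)\Big)\Delta(t).$$
The iterates $t_{j+1}=t_j+\Delta(t_j)$ tend to infinity, because $\Delta$ is continuous and positive. Summing over $j$ and using the monotonicity of $R$, we find $R^{3/4}\sim3Wt/(4\alpha)$. \qed

\subsection{Proof of Corollary \ref{cor_transient}}
By Theorem \ref{thm_planar}, $b:=5B[\zeta]-A[\zeta]$ is positive. Suppose that $\limsup\dist(t;\zeta)<\delta$. If $\delta$ is small in terms of $\zeta$ and $\theta$, then Lemma \ref{lem_compare} gives, for large $t$,
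$$\tfrac12(A+B)-C_0\beta\ge\tfrac12E[\zeta],\qquad\tfrac14(A-5B)+C_0\beta\le-\tfrac18b .$$
The first inequality and Lemma \ref{lem_y} give $\int^\infty R^{-3/4}dt=\infty$. The second and \eqref{eq_54} then give $V_{5/4}\to-\infty$. This contradicts $V_{5/4}\ge0$. \qed

\begin{rmk}
The argument also covers profiles which change with time. Suppose that $\dist(t;\zeta_t)\to0$ and $E[\zeta_t]\to e>0$, where the $\zeta_t$ lie in a fixed class $\calC(\Lambda',L)$ and satisfy the hypothesis of Theorem \ref{thm_planar}. Then $\kappa\le5$, so $R=t^{4/3+o(1)}$. Moreover, by \eqref{eq_five}, the nonnegative defect \eqref{eq_defect} of $\zeta_t$ has mean zero with respect to $R^{-3/4}dt$.
\end{rmk}

\section{The fastest collision}\label{sec_fast}

We work under the hypotheses of Theorem \ref{thm_fast}. By Lemma \ref{lem_compare} there is a front at $R$, and Lemma \ref{lem_y} shows that $y(t)$ is finite. Put
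$$I_*=(e/\calI)^{3/4}\Lambda^{-1/2},\qquad q(t)=I[\zeta_t]/I_* .$$
Then $e/I_*=C_*^{3/4}$. The function $q$ is bounded, and $\liminf q\ge1$ by \eqref{eq_sharp}.

\subsection{The impulse balance}

\begin{lem}\label{lem_balance}
We have $y=(1+o(1))\,q\,(C_*R)^{-3/4}$.
\end{lem}

\begin{proof}
We compute $V_{1/2}$ in two ways. With $a=R^{-3/4}$, the function $\tilde\omega_t$ in \eqref{eq_tilde} equals $\omega/R$, and so is bounded on $\{|x|\le L\}$. The difference $\tilde\omega_t-\zeta_t$ tends to $0$ in distributions, hence weakly-$*$ in $L^\infty$ on this set. Since $\varphi_{1/2}\le r^{1/2}z$, assumption \eqref{eq_wake} yields
\begin{equation}\label{eq_V1}
V_{1/2}=R^{-3/4}\big(I[\zeta_t]+o(1)\big).
\end{equation}
In particular $V_{1/2}\to0$.

The function $\rd_t\varphi_{1/2}$ is supported in $\theta R\le r\le(1-\sigma)R$, where it is bounded by $C(R'/R)\,r^{1/2}z$. So \eqref{eq_wake} and Lemma \ref{lem_virial} give
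$$V_{1/2}'=-(e+o(1))R^{-3/2}+o(1)R^{-7/4}R'.$$
Integrating from $t$ to infinity, we get $V_{1/2}=(e+o(1))\,y+o(R^{-3/4})$. Comparison with \eqref{eq_V1} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm_fast}}
By Lemma \ref{lem_balance},
\begin{equation}\label{eq_ode}
\Big(\frac1y\Big)'=\frac{R^{-3/2}}{y^2}=(1+o(1))\frac{C_*^{3/2}}{q^2}.
\end{equation}
Hence $\liminf ty(t)\ge C_*^{-3/2}$. On the other hand, if $R(t)\ge C_1t^{4/3}$ for large $t$, then $ty(t)\le C_1^{-3/2}$. So $C_1\le C_*$, which is the asserted bound.

\medskip\noindent\textit{(Claim 1)} The following are equivalent:
$$\text{(a) }\liminf t^{-4/3}R=C_*,\qquad\text{(b) }ty\to C_*^{-3/2},\qquad\text{(c) }R\sim C_*t^{4/3},\qquad\text{(d) }q\to1 .$$

The two bounds on $ty$ above show that (a) implies (b). Since $R^{-3/2}$ is nonincreasing, its value at $t$ lies between its averages over $[t,(1+\epsilon)t]$ and $[(1-\epsilon)t,t]$. Under (b), these averages are asymptotic to $C_*^{-3/2}t^{-2}/(1\pm\epsilon)$. Letting $\epsilon\to0$ gives (c). Clearly (c) implies (a) and (b), and then Lemma \ref{lem_balance} gives (d). Finally, (d) implies (b) by \eqref{eq_ode}.

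\medskip\noindent\textit{(Claim 2)} $q\to1$ if and only if the $L^1$ distance from $\zeta_t$ to $S(\Lambda,e)$ tends to $0$.

\medskip
Both $E$ and $I$ are weakly-$*$ continuous on $\calC(\Lambda,L)\cup\{0\}$, which is weakly-$*$ compact. If $q\to1$, then every weak-$*$ limit point of $\zeta_t$ has energy $e$ and impulse $I_*$. It gives equality in \eqref{eq_sharp}, and so it is a patch $\Lambda\bfone_D\in S(\Lambda,e)$. Since $0\le\zeta_t\le\Lambda$, weak-$*$ convergence to such a function implies convergence in $L^1$.

For the converse, recall that the patches in $S(\Lambda,e)$ have impulse $I_*$. They also lie below a common height, by \cite[Theorem 5.1]{CJS}. So convergence in $L^1$ to this set gives $I[\zeta_t]\to I_*$.

\medskip
The two claims complete the proof. \qed

\end{document}
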